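# Circuit treewidth and sentential decision diagrams: one exponential without compression, three with it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bova and Szeider proved that an $n$-variable Boolean function of circuit treewidth $k$ has a sentential decision diagram (SDD) whose size is linear in $n$ and triply exponential in $k$. We improve this to $2^{O(k)}n$, without auxiliary variables. For compressed (canonical) SDDs we improve their width bound from $2^{2^{O(k2^k)}}$ to $2^{2^{O(2^k)}}$, and prove a matching lower bound that holds for every variable tree. We also show that general SDDs are exponentially more succinct than compressed SDDs when the variable tree may be chosen freely.

## 1. Introduction

The *circuit treewidth* $\mathrm{ctw}(f)$ is the least treewidth of a circuit computing $f$. Circuits have unbounded fan-in $\wedge$- and $\vee$-gates, negations, constants, and at most one input gate per variable. The *SDD width* $\mathrm{sdw}(f)$ of [5] is the least width of a *canonical* SDD for $f$. Write $\exp_3(x)=2^{2^{2^x}}$.

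### Previous results

Let $f$ have $n$ variables and circuit treewidth $k$. The main theorem of Bova and Szeider [5] states that
$$\mathrm{sdw}(f)\le 2^{2^{(k+2)2^{k+1}+1}+1}=\exp_3(k+\log_2 k+O(1)),$$
and that $f$ has an SDD of size $O(\mathrm{sdw}(f)\,n)$.

Amarilli, Capelli, Monet and Senellart [1] obtained size $2^{O(k)}n$ for the larger class of structured deterministic DNNFs. They also proved a $2^{\Omega(k)}$ lower bound for that class.

Bollig and Farenholtz [3], extending Bollig and Buttkus [2], convert structured deterministic DNNFs for $f$ and $\neg f$ over a common variable tree into an SDD of polynomial size, using auxiliary variables. Together with [1], this gives uncompressed SDDs of size $2^{O(k)}n^{O(1)}$. Capelli, Choi, Mengel, Muñoz and Van den Broeck [6] compile bounded-treewidth circuits into a different canonical language, tree decision diagrams.

Van den Broeck and Darwiche [14] showed that compression can cause an exponential blow-up over a *fixed* variable tree. Bova [4] records the separation over all variable trees as believed but not known. I know of no later proof of it, and of no previous superexponential lower bound on $\mathrm{sdw}$ in terms of $\mathrm{ctw}$.

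### New results

**Theorem 1.** Every $n$-variable function of circuit treewidth at most $k$ has an SDD of width $O(81^k)$, with $O(81^kn)$ gates and $O(729^kn)$ wires. Its variable tree contains only the $n$ given variables.

This removes two exponentials from the size bound of [5]. Compared with the combination of [1] and [3], it gives linear size, width independent of $n$, and no auxiliary variables. By [1], exponential dependence on $k$ is necessary.

**Theorem 2.**

1. If $\mathrm{ctw}(f)\le k$, then $\mathrm{sdw}(f)\le\exp_3(k+2)$.
2. There is an absolute constant $c$ with the following property. For every $k\ge c$ and infinitely many $n$, some $n$-variable $f$ has $\mathrm{ctw}(f)\le k$ and $\mathrm{sdw}(f)\ge\exp_3(k-c)$. Moreover, every compressed SDD for this $f$ has at least $n\exp_3(k-c)$ gates.

Thus the best possible width bound in the theorem of Bova and Szeider is $2^{2^{\Theta(2^k)}}$.

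**Theorem 3.** For every sufficiently large prime $n$ there is an $n$-variable function that has an SDD of size $O(n^4)$, while every compressed SDD for it has size $2^{\Omega(n)}$.

Both size lower bounds hold over all variable trees, including those with auxiliary variables. The upper bounds concern existence; no running time is claimed.

## 2. Definitions

A *vtree* (variable tree) $T$ is a rooted, ordered, full binary tree whose leaves are distinct variables. For a function $f$ on a set $X$ of these variables, $X_v$ denotes the variables of $X$ below the node $v$. Variables of $T$ outside $X$ are *auxiliary*. We identify a function with its set of models, and write $[\cdot]$ for the indicator of a condition.

An *SDD* respecting $T$ [7] is a constant, a literal, or a *decision*
$$\bigvee_i (P_i\wedge S_i)$$
at an internal node $v$ with left child $l$ and right child $r$. The *primes* $P_i$ are SDDs respecting the subtree at $l$, and they partition the assignments of its variables. The *subs* $S_i$ are SDDs respecting the subtree at $r$.

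As in [5], an SDD is a circuit, so gates may be shared. Its *size* is its number of gates. Its *width* is the largest number of $\wedge$-gates at one vtree node.

An SDD is *compressed* if the subs of each decision are pairwise inequivalent. The *canonical* SDD for $f$ and a vtree on $X$ is the compressed SDD obtained by decomposing at every node and sharing equivalent gates at each node.

For width it matters whether vtree levels may be skipped [8]. In our width upper bounds only constants skip levels, and they can be expanded using $O(1)$ gates per node. Our size lower bounds allow arbitrary skipping.

## 3. The singly exponential upper bound

**Lemma 4.** If $f$ is a function on $X$ with $\mathrm{ctw}(f)\le k$, then there are a circuit for $f$, a vtree $T$ on $X$, and disjoint gate sets $I_v,B_v$ for each node $v$, such that:

- the variable gates in $I_v$ are exactly $X_v$, and $B_v$ contains no variable gate;
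- $|B_v|\le k+1$, and all neighbours of $I_v$ lie in $I_v\cup B_v$;
- $I_u\subseteq I_w$ if $u$ is below $w$, and $I_u\cap(I_w\cup B_w)=\emptyset$ if $u,w$ are incomparable.

*Proof.* Take a circuit with a rooted tree decomposition of width at most $k$. We may assume that every variable has an input gate. Replace the input gate of each $x$ by a fan-in one $\vee$-gate $g_x$, fed by a new input gate $x$. Attach a leaf bag $\{x,g_x\}$ below a bag containing $g_x$. Duplicate old bags until each has at most two children.

For a decomposition node $v$, let $I_v$ consist of the gates occurring only in the subtree at $v$. Let $B_v$ be the bag of $v$ minus $I_v$. The three properties follow from the definition of a tree decomposition. To obtain $T$, keep the new leaves and the nodes that have new leaves below both children. ∎

### Proof of Theorem 1

Recording gate values and their justifications at a separator follows [1]. Adding right leaves to a vtree to implement disjoint unions follows [4, 2, 3]. The new point is that actual variables can serve as these leaves, provided their values are recorded too.

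**Transcripts.** Use the circuit and vtree of Lemma 4, and regard negation as a one-input NOR. The *inner contribution* to a gate $g\in B_v$ is the conjunction of its inputs in $I_v$ if $g$ is an $\wedge$-gate, and their disjunction otherwise.

For an assignment $x$, let $\tau_v(x)$ record $f(x)$ and the value and inner contribution of every gate of $B_v$. Each gate allows at most three combinations, so $\tau_v$ takes at most $2\cdot3^{k+1}$ values. We claim:

> **(P)** Suppose $\tau_u(x)=\tau_u(y)$, and $z$ agrees with $x$ on $X_u$ and with $y$ elsewhere. Then $\tau_w(z)=\tau_w(y)$ for every $w$ that is not a proper descendant of $u$.

Give the gates of $I_u$ their values under $x$, and all other gates their values under $y$. Since the transcripts at $u$ agree, every gate equation holds. So this is the evaluation on $z$, and its output is $f(x)=f(y)$.

If $w$ is incomparable with $u$, all gates of $I_w\cup B_w$ have their values under $y$. Otherwise $I_u\subseteq I_w$, so the gates of $B_w$ have their values under $y$. Any of them with an input in $I_u$ lies in $B_u$, and so receives the same contribution from $I_u$ as under $y$. This proves (P).

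**Recording variables.** Let $\lambda_v$ be the leftmost variable below $v$, and put $\xi=\lambda_{\rm root}$. Let $x^0,x^1$ be $x$ with $\xi$ set to $0,1$. For $v$ with children $l,r$, define
$$\sigma_v(x)=\big(\tau_v(x^0),\ \tau_v(x^1),\ x(\lambda_l),\ x(\lambda_r)\big).$$
At a leaf, replace the last two entries by $x(\lambda_v)$. Then $\sigma_v$ always records $\lambda_v$, and it takes at most $q=16\cdot9^{k+1}$ values.

Property (P) also holds for $\sigma$. For the first two entries, apply (P) to $x^0,y^0$ and to $x^1,y^1$. For the other entries, note that a variable of $X_u$ recorded at a proper ancestor of $u$ must be $\lambda_u$.

Put $X'_v=X_v\setminus\{\lambda_v\}$ and
$$A_v(x)=\{y|_{X'_v}:\sigma_v(y)=\sigma_v(x)\},\qquad \Pi_v(x)=A_l(x)\times A_r(x).$$
There are at most $q$ sets $A_v(x)$ and at most $q^2$ sets $\Pi_v(x)$.

By (P), overwriting $x$ on $X'_v$ with $a$ leaves $\sigma_v$ unchanged exactly when $a\in A_v(x)$. In that case $\sigma$ is also unchanged at the parent and the sibling of $v$. Hence:

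**(a)** Let $y$ range over the assignments that agree with $x$ outside $X'_v$. The distinct sets $A_v(y)$ partition $\{0,1\}^{X'_v}$.

**(b)** Let $y$ range over the assignments that agree with $x$ outside $X'_l\cup X'_r$. The distinct sets $\Pi_v(y)$ partition $\{0,1\}^{X'_l\cup X'_r}$, and $\sigma_v$ is constant on each part.

Indeed, the parts in (a) are the fibres of $\sigma_v$. Overwriting first $X'_l$ and then $X'_r$ shows that the parts in (b) are the fibres of $(\sigma_l,\sigma_r)$, and that $\sigma_v$ does not change within a part.

**The SDD.** Define a vtree $T'_v$ on $X'_v$. It is empty if $v$ is a leaf, and otherwise
$$T'_v=\big((T'_l,T'_r),\ \lambda_r\big).$$
A pair with an empty member denotes its other member. The final vtree is $(T'_{\rm root},\xi)$.

At the node $(T'_l,T'_r)$ use the decision
$$\Pi_v(x)=\big(A_l(x)\wedge A_r(x)\big)\vee\bigvee_A(A\wedge\bot),$$
where $A$ ranges over the other parts of partition (a) for $l$ and $x$. If $X'_l$ or $X'_r$ is empty, $\Pi_v(x)$ is just the other factor.

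At the root of $T'_v$ use partition (b):
$$A_v(x)=\bigvee_{\Pi_v(y)}\big(\Pi_v(y)\wedge s_y\big).$$
Here $s_y$ is the literal $[\lambda_r=x(\lambda_r)]$ if $\sigma_v(y)=\sigma_v(x)$, and $\bot$ otherwise. If $X'_l$ and $X'_r$ are both empty, $A_v(x)$ is just that literal.

Finally, take as primes for $f$ a partition (a) at the root. Since $\sigma_{\rm root}(y)$ records $f(y^0)$ and $f(y^1)$, on each part $f$ is one fixed function of $\xi$. That function is the sub.

After sharing equal gates, each node of the new vtree has at most $q^2$ decisions, at most $3q^2$ conjunctions, and $O(q^3)$ wires. ∎

## 4. The functions inside a compressed SDD

Fix $f$ and a vtree $T$. Let $v$ have children $l,r$, and let $g$ be a function on $X_v$.

- A *cofactor* of $g$ is a function $g(a,\cdot)$ on $X_r$, where $a$ assigns $X_l$.
- A *class* of $g$ is a function $a\mapsto[g(a,\cdot)=\gamma]$ on $X_l$, where $\gamma$ is any function on $X_r$.

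Define families of functions from the top down. Put $\mathcal F_{\rm root}=\{0,1,f,\neg f\}$. Let $\mathcal F_r$ consist of all cofactors of members of $\mathcal F_v$. Let $\mathcal F_l$ consist of all their classes and the negations of these classes. Every family contains the constants and is closed under negation.

Let $N(f,T)$ be the number of nonconstant functions in $\bigcup_v\mathcal F_v$, regarded as functions on $X$.

**Lemma 5.** A compressed SDD for $f$ respecting $T$ has at least $N(f,T)/2$ gates.

*Proof.* We show from the top down that, for each nonconstant $g\in\mathcal F_v$, some sub-SDD respecting the subtree at $v$ computes $g$ or $\neg g$. This holds at the root. Constants generate only constants. Since $g$ and $\neg g$ have the same classes and complementary cofactors, we may suppose that the sub-SDD computes $g$.

If it is a decision at $v$, compression forces its satisfiable primes to be exactly the nonempty classes of $g$, and its subs include all cofactors. If it respects the left subtree, the only nonconstant classes are $g$ and $\neg g$, and the cofactors are constant. If it respects the right subtree, the classes are constant and the only cofactor is $g$. ∎

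If one child of $v$ has only auxiliary variables, the family at the other child equals $\mathcal F_v$. Deleting auxiliary variables therefore does not change $N(f,T)$. **From now on, the leaves of $T$ are exactly $X$.**

Let $L_v$ and $R_v$ be the variables to the left and to the right of $X_v$ in the leaf order. For assignments $a,a'$ of $X_v$, write $a\sim_v a'$ if they induce the same subfunction of $f$ on $X\setminus X_v$.

**Lemma 6.**

1. Every $g\in\mathcal F_v$ is constant on each equivalence class of $\sim_v$.
2. Let $g\in\mathcal F_v$, let $u$ be a node of the subtree at $v$, and let $g(a,b)=1$, where $a$ assigns $X_u$ and $b$ assigns $X_v\setminus X_u$. Then some $g'\in\mathcal F_u$ satisfies $g'(a)=1$ and $g'\le g(\cdot,b)$.
3. For each assignment $a$ of $L_v$, the function $\exists R_v\,f|_a$ belongs to $\mathcal F_v$.

*Proof.* Each part is an induction down the tree.

1. If $u$ is a child of $v$ and $a\sim_u a'$, then $(a,b)\sim_v(a',b)$ for every assignment $b$ of the sibling. So no cofactor or class separates $a$ from $a'$.
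2. On a step to a right child, take the cofactor given by the fixed assignment. On a step to a left child, take the class containing the fixed assignment.
3. On a step to a right child, take a cofactor. On a step to a left child, note that $\exists X_r\,g$ is the negation of the class with $\gamma=0$. ∎

### Proof of Theorem 2(1)

We sharpen the subfunction count of [11, 5]. Take the circuit and vtree of Lemma 4. Fix a topological order of the circuit, and list $B_v$ in that order as $g_1,\dots,g_s$, where $s\le k+1$.

Fix an assignment of $X_v$, and treat the values of $B_v$ as free inputs to $I_v$. The inner contribution to $g_i$ is then a function of $g_1,\dots,g_{i-1}$, described by a table of $2^{i-1}$ bits. If the output gate lies in $I_v$, a further table of $2^s$ bits describes it.

These tables and an assignment of $X\setminus X_v$ determine $f$: evaluate the gates outside $I_v$ in topological order. The tables have at most $2^{s+1}-1$ bits in total. So $\sim_v$ has at most
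$$w=2^{2^{k+2}-1}$$
equivalence classes.

The decisions of the canonical SDD at $v$ compute members of $\mathcal F_v$. By Lemma 6(1) there are at most $2^w$ of them, each with at most $w$ primes. The width is at most $w2^w\le2^{2w}=\exp_3(k+2)$. ∎

*Remark.* Theorem 2(2) implies that the bound $2^{O(2^k)}$ on the subfunction count, called *factor width* in [5, 6], is also optimal. That no bound $2^{O(k)}$ holds for general circuits can be seen independently. The hidden weighted bit function $x_{x_1+\dots+x_n}$ has exponential factor width [6]. It has circuit treewidth $O(\log n)$, since one can count in one pass and send the total back in a second pass.

## 5. The triply exponential lower bound

Taking classes lets a compressed SDD form Boolean combinations of the functions above it. We design a sequence of such operations with doubly exponentially many outcomes in $m$. We then embed it in a function of circuit treewidth $\log_2m+O(1)$, in such a way that every economical vtree must carry out the sequence along many branches.

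Fix $m\ge7$ and put $K=2^{2^{m-1}}$.

### 5.1 A program with many outcomes

Let $V=\{t,y_1,\dots,y_m,z_0,\dots,z_m\}$. A *substitution* $\pi$ maps each variable of $V$ to a literal over $V$ or to a constant. Write $S\pi$ for the result of applying it simultaneously to all variables of a function $S$.

An *instruction* is a pair $(\pi_0,\pi_1)$ of substitutions. The *successors* of $S$ under this instruction are the functions
$$[S\pi_0=e_0]\wedge[S\pi_1=e_1]\qquad(e_0,e_1\in\{0,1\})$$
and their negations. They include the conjunction and the disjunction of $S\pi_0$ and $S\pi_1$.

For $A\subseteq\{0,1\}^m\setminus\{0^m\}$, put $\psi_A=t\vee[y\in A]$.

**Lemma 7.** There is one sequence of instructions $(\pi^i_0,\pi^i_1)$, $1\le i\le D$, such that for every such $A$ there are functions
$$S_0=t,\ S_1,\ \dots,\ S_D=\psi_A$$
with $S_i$ a successor of $S_{i-1}$ under instruction $i$. The images of the last two substitutions contain no $z$-variable.

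*Proof.* For each $a\ne0^m$ we give a round of $m+2$ instructions that can take any $\psi_A$ to either $\psi_A$ or $\psi_{A\cup\{a\}}$. Since $t=\psi_\emptyset$, concatenating the rounds proves the lemma.

Let $\theta_j$ send $t$ to $z_j$, every $y$-variable to $0$, and every $z$-variable to $1$.

Start with $(\mathrm{id},\theta_0)$. Since $\psi_A\theta_0=z_0$, both $\psi_A\wedge z_0$ and $\psi_A\vee\neg z_0$ are successors. So for either bit $e$ we can obtain
$$S=(z_0\wedge\psi_A)\vee(\neg z_0\wedge e).$$

Continue with $(\mathrm{id},\theta_j)$ for $j=1,\dots,m$. Since $(S\wedge z_1\wedge\dots\wedge z_{j-1})\theta_j=z_j$, taking conjunctions gives $S\wedge z_1\wedge\dots\wedge z_m$.

In the last instruction, both substitutions fix $t$ and $y$. The first sends every $z$-variable to $1$, and yields $\psi_A$. The second sends $z_0$ to $0$ and each other $z_j$ to the literal $[y_j=a_j]$, and yields $e\wedge[y=a]$. Take the disjunction. ∎

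For control bits $p_1,\dots,p_D$, write
$$S^{(i)}=S\,\pi^{i+1}_{p_{i+1}}\cdots\pi^D_{p_D},\qquad \Phi(p_1,\dots,p_D;t,y)=t^{(0)}.$$
Substitutions are applied from left to right. For fixed control bits, $\Phi$ is a constant or a single literal on $t,y$.

### 5.2 A clustering lemma

Let $\Gamma$ be the complete binary tree of height $H$, with leaves at height $1$. Its $n=2^H-1$ *vertices* will be our variables. We reserve the word *node* for vtrees. An *$h$-subtree* of $\Gamma$ consists of a vertex of height $h$ and all its descendants.

Given a vtree on these variables, let $\kappa(v)$ count the edges of $\Gamma$ with exactly one end in $X_v$. Call the vtree *cheap* if
$$\sum_v\kappa(v)^2\le Kn.$$
An *$s$-cluster* is an inclusion-maximal set $X_v$ of size at most $s$. The $s$-clusters partition the variables into intervals of the leaf order.

**Lemma 8.** For every $h$ and $\varepsilon>0$ there is $s=s(h,\varepsilon,K)$ such that, for every $H\ge h$ and every cheap vtree, all but an $\varepsilon$ fraction of the $h$-subtrees lie within a single $s$-cluster each.

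*Proof.* Let $\Sigma_\rho$ be the set of positive integers that are sums of at most $\rho+1$ terms $\pm(2^j-1)$ with $j\ge1$.

If $\kappa(v)\le\rho$, then $|X_v|\in\Sigma_\rho$. Indeed, the indicator of $X_v$ is a signed sum of indicators of subtrees: one below each boundary edge, and possibly $\Gamma$ itself.

The set $\Sigma_\rho$ is sparse. Write a member as $e+\sum\pm2^j$, with $|e|\le\rho+1$ and at most $\rho+1$ powers. Cancel or merge equal powers until the exponents are distinct. If the largest remaining exponent is $J$, the sum of powers has absolute value at least $2^{J-\rho}$. So members of $\Sigma_\rho$ up to $M$ need only exponents up to $\rho+\log_2(M+\rho+1)$. There are thus $O_\rho((\log M)^{\rho+1})$ such members, and summing over dyadic intervals gives $\sum_{j\in\Sigma_\rho}1/j<\infty$.

Distinct nodes with $|X_v|=j$ have disjoint variable sets, so there are at most $n/j$ of them. At most $Kn/\rho^2$ nodes have $\kappa(v)>\rho$. Hence the number of nodes with $|X_v|>s$ is at most
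$$\frac{Kn}{\rho^2}+n\sum_{j\in\Sigma_\rho,\ j>s}\frac1j .$$
Given $\delta>0$, we can make this at most $\delta n$ by choosing first $\rho$ and then $s$, independently of $H$.

If $n\le s$, the lemma is trivial. Otherwise every cluster comes from a child of one of these nodes, so there are at most $2\delta n$ clusters. By Cauchy–Schwarz and cheapness, at most $\sqrt{2\delta K}\,n$ edges of $\Gamma$ join different clusters.

Every $h$-subtree that is not within one cluster contains such an edge. The $h$-subtrees are disjoint, and there are more than $n2^{-h}$ of them. It suffices to choose $\delta$ with $\sqrt{2\delta K}\le\varepsilon2^{-h}$. ∎

### 5.3 The hard function

Put $\varepsilon=1/(8D)$ and $s(h)=s(h,\varepsilon,K)$. For each $h$, choose an integer $h^+>h$ with
$$s(h)\,2^{m-h^+}\le\varepsilon. \tag{1}$$
Define $\alpha_{D+1}=m$ and, for $i=D,\dots,1$,
$$\beta_i=\alpha_{i+1}^+,\qquad \alpha_i=\beta_i^+ .$$
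Take any $H\ge\alpha_1$.

Call the $m$-subtrees of $\Gamma$ *cells*. In each cell choose a path of four vertices, its *switches*. Choose $m+1$ other vertices, its *data*, to be its copies of $t,y_1,\dots,y_m$. An assignment *selects* a cell if the four switches of that cell are $1$ and all switches of other cells are $0$.

For a cell $\ell$, let $P_i(\ell)$ be the set of vertices of height $\beta_i$ in the $\alpha_i$-subtree containing $\ell$. Let $p_i(\ell)$ be the parity of their values.

Define $f=1$ exactly when one of the following holds:

- **(F1)** The vertices set to $1$ form an independent set of even size in $\Gamma$.
- **(F2)** Some cell $\ell$ is selected, and $\Phi(p_1(\ell),\dots,p_D(\ell);\text{data of }\ell)=1$.

**Lemma 9.** $\mathrm{ctw}(f)\le\log_2m+c_0$ for an absolute integer constant $c_0$.

*Proof.* Encode the literals over $V$ and the two constants by *pointers* of $b=\lceil\log_2(4m+6)\rceil$ bits. The circuit makes three passes over $\Gamma$.

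The first pass goes up. For each subtree it computes the parity, whether the ones are independent, and the number of switches set to $1$, capped at five. At heights in $[\beta_i,\alpha_i]$ it also computes the parity of the height-$\beta_i$ variables. These height intervals are disjoint, so the pass needs $O(1)$ gates per vertex.

The second pass sends a pointer down, starting with the pointer to $t$. A vertex of height $\alpha_i$ applies $\pi^i_p$ to the pointer, where $p$ is the control parity computed there. Both children use the resulting pointer gates.

The third pass goes up. Each data vertex tests whether the pointer names a true literal of its variable, and the root of each cell tests for the constant $1$. The disjunction of these tests within a cell is $\Phi$. A cell is selected exactly when its switch count and the global switch count both equal four. So $O(1)$ further gates per vertex compute $f$.

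It remains to implement the pointer operations in width $b+O(1)$. Any Boolean function of the pointer and one more bit has a DNF with private negation gates for each term. This DNF can be decomposed into bags that contain its inputs, its output, one term gate and one negation gate.

Moreover, every map $\{0,1\}^b\to\{0,1\}^b$ is a composition of maps that each alter only one coordinate. Indeed, transpositions along cube edges generate all permutations, and permutations together with one map sending a point to a neighbour generate all maps. A pointer update is therefore a sequence of one-bit updates: those for $\pi^i_0$, conditional on $p=0$, followed by those for $\pi^i_1$, conditional on $p=1$.

Give each vertex of $\Gamma$ a path of bags following these operations. Every bag holds the current pointer, the working gates of one DNF, and the $O(1)$ other gates of that vertex and its children. Attach the first bag of each child to the last bag of its parent. This is a tree decomposition of width $b+O(1)$. ∎

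### 5.4 Vtrees that are not cheap

The next proof is a standard induced-matching argument; compare [12, 1].

**Lemma 10.** Every vtree $T$ satisfies $N(f,T)\ge\frac1{676}\sum_v\kappa(v)^2$.

*Proof.* Fix $v$. Since $\Gamma$ has maximum degree three, a greedy choice among the boundary edges of $X_v$ gives an induced matching of size at least $\kappa(v)/13$. Drop an edge if necessary to get an induced matching $M$ of even size.

For $I\subseteq M$, set to $1$ the ends in $X_v$ of the edges of $I$, and the ends outside $X_v$ of the edges of $M\setminus I$. Set all other variables to $0$. Write this assignment as $(a_I,b_I)$, with $a_I$ on $X_v$. It satisfies (F1).

Flipping any one variable gives a non-model, because the parity becomes odd and no cell has four switches set to $1$. Lemma 6(2) gives $g_I\in\mathcal F_v$ with $g_I(a_I)=1$ and $g_I\le f(\cdot,b_I)$. It follows that $g_I$ depends on exactly the variables $X_v$.

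If $I\not\subseteq J$, then $(a_I,b_J)$ violates (F1). It also violates (F2), since its ones lie in an induced matching. So $g_J(a_I)=0$. Hence the $g_I$ are pairwise distinct.

Functions obtained at different nodes depend on different sets of variables. Using $2^x\ge x^2/2$ for $x\ge0$, we get
$$N(f,T)\ge\sum_v2^{\kappa(v)/13-1}\ge\frac1{676}\sum_v\kappa(v)^2 .\qquad∎$$

### 5.5 Cheap vtrees run the program

Call a cell $\ell$ *good* if there are nodes $v_1,\dots,v_D$ such that, for each $i$:

- **(G1)** $X_{v_i}$ contains $\ell$ and every $P_j(\ell)$ with $j>i$, and is disjoint from $P_i(\ell)$.
- **(G2)** $P_i(\ell)$ meets $R_{v_i}$.

Put $v_0=\mathrm{root}$. By (G1), the nodes $v_0,v_1,\dots,v_D$ lie in this order on a descending path. By (G2), some step between $v_{i-1}$ and $v_i$ goes to a left child whose sibling meets $P_i(\ell)$.

**Lemma 11.** In a cheap vtree, at least half of the cells are good.

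*Proof.* There are $2^{H-m}$ cells. Let $r_i(\ell)$ be the rightmost variable of $P_i(\ell)$ in the vtree. It depends only on the $\alpha_i$-subtree containing $\ell$. For each $i$, discard the cells $\ell$ of the following four kinds.

1. The $\alpha_{i+1}$-subtree containing $\ell$ is not within one $s(\alpha_{i+1})$-cluster.
2. The cell lies in an $s(\alpha_{i+1})$-cluster that contains a vertex of height $\beta_i$.
3. The $\beta_i$-subtree containing $\ell$ is not within one $s(\beta_i)$-cluster.
4. The cell lies in the $s(\beta_i)$-cluster of $r_i(\ell)$.

Each kind covers at most an $\varepsilon$ fraction of the cells. For kinds 1 and 3 this is Lemma 8. Kind 2 covers at most $2^{H-\beta_i}s(\alpha_{i+1})$ cells, so (1) applies. Kind 4 covers at most $s(\beta_i)$ of the $2^{\alpha_i-m}$ cells in each $\alpha_i$-subtree, so (1) applies again. In total we discard a fraction at most $4D\varepsilon=1/2$.

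For a remaining cell $\ell$, let $X_{v_i}$ be its $s(\alpha_{i+1})$-cluster. Since $\ell$ is not of kind 1 or 2, (G1) holds.

The $s(\beta_i)$-cluster of $\ell$ is an interval that contains a member of $P_i(\ell)$ but not $r_i(\ell)$. So $r_i(\ell)$ lies to the right of $\ell$. The set $X_{v_i}$ is an interval that contains $\ell$ but not $r_i(\ell)$. This gives (G2). ∎

Let $w_\ell$ be the lowest common ancestor in the vtree of the switches and data of $\ell$.

**Lemma 12.** If $\ell$ is good, then $\mathcal F_{w_\ell}$ contains at least $2^{2^m-2}$ functions that depend on all switches and all data of $\ell$.

*Proof.* Let $E$ be the set of switches of $\ell$. Write $P_i=P_i(\ell)$, and let $W$ be the union of all $P_i$ and the data of $\ell$.

For a node $v$ with $E\subseteq X_v$ and for $g\in\mathcal F_v$, define $\hat g$ on $X_v\cap W$ by setting $E$ to $1$ and all other variables outside $W$ to $0$. Put $\hat{\mathcal F}_v=\{\hat g:g\in\mathcal F_v\}$.

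*Step 1: the restricted families obey the same rules.* Let $u$ be a child of $v$ with $E\subseteq X_u$. If $u$ is the right child, every cofactor of $\hat g$ clearly belongs to $\hat{\mathcal F}_u$. We show that if $u$ is the left child, every class of $\hat g$ belongs to $\hat{\mathcal F}_u$.

With $E$ set to $1$, the function $f$ becomes
$$\Phi\wedge[\text{all other switches are }0].$$
Let $a$ assign $X_u\cap W$, let $\tilde a$ be its extension to $X_u$ described above, and let $b$ assign the right sibling. We apply Lemma 6(1). If $b$ sets some switch to $1$, then $g(\tilde a,b)$ does not depend on $a$. Otherwise $g(\tilde a,b)=\hat g(a,b|_W)$. Therefore
$$g(\tilde a,\cdot)=g(\tilde a',\cdot)\iff\hat g(a,\cdot)=\hat g(a',\cdot),$$
which proves the claim.

In particular, if the sibling of $u$ is disjoint from $W$, then $\hat{\mathcal F}_v\subseteq\hat{\mathcal F}_u$.

*Step 2: running the program.* Let $S_0,\dots,S_D$ be a sequence from Lemma 7. We prove by induction that $S_i^{(i)}\in\hat{\mathcal F}_{v_i}$, where the control bits are the parities of the sets $P_j$. For $i=0$ this holds because $\hat f=\Phi$.

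For the inductive step, write $S_{i-1}^{(i-1)}=G(p,\omega)$. Here $p$ is the parity of $P_i$, and $\omega$ assigns the data and $P_{i+1},\dots,P_D$. Let $e_0,e_1$ be the bits that define $S_i$ up to negation, and put
$$G'(p,\omega)=[G(p,\omega)=e_0]\wedge[G(p\oplus1,\omega)=e_1].$$

Walk from $v_{i-1}$ to $v_i$, always letting $p$ denote the parity of the variables of $P_i$ still below the current node. By (G1), the siblings we pass contain no variable of $W$ outside $P_i$. By Step 1 we can proceed as follows.

- If the sibling is disjoint from $P_i$, keep the current function.
- On a step to a right child, set the sibling's variables to $0$. This keeps the current formula, $G$ or $G'$.
- On the first step to a left child whose sibling meets $P_i$, the sibling can supply either parity. The classes of $G$ are then given by the pair $(G(p,\omega),G(p\oplus1,\omega))$. Pass to the class $G'$. Such a step exists by (G2).
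- On later steps of this kind, $G'$ is a class of itself. If $e_0=e_1$, then $G'$ does not depend on $p$, and it is the class of the pair $(1,1)$. Otherwise $G'(p,\omega)$ and $G'(p\oplus1,\omega)$ are never both $1$, and $G'$ is the class of the pair $(1,0)$.

At $v_i$ no variable of $P_i$ remains, so we obtain $G'(0,\omega)$. Substitutions commute with Boolean operations, so this is $S_i^{(i)}$ or its negation. The families are closed under negation, which completes the induction.

*Step 3: counting.* The siblings between $v_D$ and $w_\ell$ are disjoint from $W$. So for each $A\subseteq\{0,1\}^m\setminus\{0^m\}$ there is $g_A\in\mathcal F_{w_\ell}$ with $\hat g_A=\psi_A$. These functions are distinct. There are $2^{2^m-2}$ sets $A$ of odd size, and for these $\psi_A$ depends on all data variables.

Now set one switch of $\ell$ to $0$ and the other three to $1$. Two adjacent vertices are then $1$, and no cell is selected. So $f=0$ whatever the other variables are. By Lemma 6(1), $g_A$ is constant under this setting. It is not constant when all four switches are $1$. Hence it depends on each switch. ∎

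### 5.6 Proof of Theorem 2(2)

If $T$ is not cheap, Lemma 10 gives $N(f,T)\ge Kn/676$.

Suppose $T$ is cheap. Let $\mu_w$ be the number of good cells with $w_\ell=w$. Each of these cells is connected and meets both children of $w$. So it contains a boundary edge of the left child of $w$. Cells are disjoint, hence $\sum_w\mu_w^2\le Kn$.

Lemma 11 gives $\sum_w\mu_w\ge n2^{-m-1}$. By Cauchy–Schwarz, at least $n4^{-m-1}/K$ nodes have $\mu_w>0$.

For each function in Lemma 12, $w_\ell$ is the lowest common ancestor of the variables on which it depends. So different nodes contribute different functions, and
$$N(f,T)\ge \frac{n\,4^{-m-1}}{K}\,2^{2^m-2}=n\,2^{2^{m-1}-2m-4}.$$

In both cases, since $m\ge7$, Lemma 5 shows that every compressed SDD for $f$ has at least $n\,2^{2^{m-2}}$ gates.

Given $k\ge c_0+3$, take $m=2^{k-c_0}$. Then $\mathrm{ctw}(f)\le k$ by Lemma 9, and the size bound is at least $n\exp_3(k-c_0-1)$. This holds for every $H\ge\alpha_1$, hence for infinitely many $n$. A canonical SDD of width $w$ has $O(wn)$ gates, so the width bound follows after increasing the constant. ∎

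## 6. Compression costs an exponential factor

We now prove Theorem 3. We address variables by a weighted sum modulo a prime, an idea used by Savický and Žák [13] for branching programs. We need two published facts.

**Restricted sums** (Dias da Silva and Hamidoune [9]). If $n$ is prime and $Q\subseteq\mathbb Z_n$, the sums of seven distinct elements of $Q$ take at least $\min(n,7|Q|-48)$ values. In particular, they cover $\mathbb Z_n$ if $|Q|\ge n/6$ and $n$ is large.

**Expanders** (Friedman [10]). Let $d=10^6$. For all large $\nu$ there is a $d$-regular graph on $\nu$ vertices whose nontrivial eigenvalues have absolute value at most $3\sqrt d$. By the expander mixing lemma, any two disjoint sets of at least $\nu/100$ vertices are joined by an edge.

### The function

Let $n$ be a large prime, and put
$$\nu=\lfloor n/d\rfloor,\qquad q=2\lfloor\nu/(200d)\rfloor .$$
Choose $\nu$ disjoint *blocks* of $d$ variables among $x_1,\dots,x_n$, and identify them with the vertices of such an expander. Label its $d\nu/2\le n$ edges by distinct elements of $\mathbb Z_n$. A block is *heavy* if at least eight of its variables are $1$.

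Put $\mathrm{addr}(x)=\sum_i ix_i\bmod n$. Define $f(x)=1$ exactly when $x$ has $8q+7$ ones and $\mathrm{addr}(x)$ labels an edge whose two blocks are heavy.

### Upper bound

Use the vtree whose right child is $x_n$ and whose left subtree is right-linear on $x_1,\dots,x_{n-1}$. The address does not depend on $x_n$.

Partition the assignments of $x_1,\dots,x_{n-1}$ by their address $j$ and by the function of $x_n$ that they induce. There are at most $4n$ parts.

Each part has an ordered binary decision diagram of width $O(n^2)$. The diagram tracks the partial address, the number of ones, and the numbers of ones, capped at eight, in the two blocks of the edge labelled $j$, if there is one. Such diagrams are SDDs over the right-linear vtree [7]. Using them as primes gives size $O(n^4)$.

### Lower bound

Let $P,P'$ be disjoint sets of at least $n/9$ variables each. At least $(n/9-7\nu-d)/d\ge\nu/10$ blocks contain eight or more variables of $P$, and the same holds for $P'$. Choose disjoint families of $\lfloor\nu/20\rfloor$ blocks of the two kinds.

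Repeatedly pick an edge between the two families, and delete its ends and their neighbours. In $q$ steps at most $2dq\le\nu/50$ blocks are deleted, so an edge is always available. We obtain an induced matching $C_1C'_1,\dots,C_qC'_q$ with $|C_j\cap P|\ge8$ and $|C'_j\cap P'|\ge8$.

For $I\subseteq\{1,\dots,q\}$ with $|I|=q/2$, define two assignments:

- $a_I$ assigns $P$. It has eight ones in $C_j$ for each $j\in I$, and no other ones.
- $b_I$ assigns $P'$. It has eight ones in $C'_j$ for each $j\notin I$, and no other ones.

Extended by zeros, $(a_I,b_J)$ has exactly $8q$ ones. Two observations follow.

**(A)** No model of $f$ contains all the ones of $(a_J,b_J)$. Such a model would have just seven further ones, which cannot make a new block heavy. The heavy blocks of $(a_J,b_J)$ form an independent set.

**(B)** Let $I\ne J$, and let $Q$ be a set of at least $n/6$ variables that are $0$ in $(a_I,b_J)$. Then setting some seven variables of $Q$ to $1$ gives a model. Indeed, for $j\in I\setminus J$ both $C_j$ and $C'_j$ are heavy, and the restricted sum theorem lets us move the address to the label of that edge.

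Now take any vtree, and a node $v$ with $n/3\le|X_v|\le2n/3$. One of $L_v,R_v$ has at least $n/6$ variables.

*Case 1: $|L_v|\ge n/6$.* Take $P=L_v$ and $P'=X_v$. By Lemma 6(3), the function $g_I=\exists R_v\,f|_{a_I}$ belongs to $\mathcal F_v$.

For $I\ne J$, apply (B) to the zeros of $b_J$ in $X_v$. There are at least $n/3-4q\ge n/6$ of them. We get an assignment $b\ge b_J$ of $X_v$ with $g_I(b)=1$, whereas $g_J(b)=0$ by (A). So the $g_I$ are pairwise distinct.

*Case 2: $|R_v|\ge n/6$.* Choose $u$ below $v$ with $|X_v|/3\le|X_u|\le2|X_v|/3$. Take $P=X_u$ and $P'=X_v\setminus X_u$. By Lemma 6(3),
$$g=\neg\,\exists R_v\,f|_{L_v=0}$$
belongs to $\mathcal F_v$. By (A), and by (B) with $Q=R_v$, we have $g(a_I,b_J)=[I=J]$.

Lemma 6(2) gives $g_I\in\mathcal F_u$ with $g_I(a_I)=1$ and $g_I\le g(\cdot,b_I)$. Thus $g_I(a_J)=[I=J]$, and the $g_I$ are again pairwise distinct.

In both cases $N(f,T)\ge\binom q{q/2}-2=2^{\Omega(n)}$. Lemma 5 completes the proof of Theorem 3. ∎

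## References

1. A. Amarilli, F. Capelli, M. Monet, P. Senellart. Connecting knowledge compilation classes and width parameters. *Theory Comput. Syst.* 64, 2020. arXiv:1811.02944.
2. B. Bollig, M. Buttkus. On the relative succinctness of sentential decision diagrams. *Theory Comput. Syst.* 63, 2019. arXiv:1802.04544.
3. B. Bollig, M. Farenholtz. On the relation between structured d-DNNFs and SDDs. *Theory Comput. Syst.* 65, 2021. arXiv:1912.01430.
4. S. Bova. SDDs are exponentially more succinct than OBDDs. AAAI 2016. arXiv:1601.00501.
5. S. Bova, S. Szeider. Circuit treewidth, sentential decision, and query compilation. PODS 2017. arXiv:1701.04626.
6. F. Capelli, Y. Choi, S. Mengel, M. Muñoz, G. Van den Broeck. A canonical generalization of OBDD. SAT 2026. arXiv:2604.05537.
7. A. Darwiche. SDD: A new canonical representation of propositional knowledge bases. IJCAI 2011.
8. A. de Colnet, S. Ordyniak, S. Szeider. OBDDs, SDDs, and circuits of bounded width: completeness matters. White Rose Research Online, eprint 234745.
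9. J. A. Dias da Silva, Y. O. Hamidoune. Cyclic spaces for Grassmann derivatives and additive theory. *Bull. London Math. Soc.* 26, 1994.
10. J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* 195, 2008.
11. A. Jha, D. Suciu. On the tractability of query compilation and bounded treewidth. ICDT 2012.
12. I. Razgon. On OBDDs for CNFs of bounded treewidth. KR 2014. arXiv:1308.3829.
13. P. Savický, S. Žák. A read-once lower bound and a $(1,+k)$-hierarchy for branching programs. *Theoret. Comput. Sci.* 238, 2000.
14. G. Van den Broeck, A. Darwiche. On the role of canonicity in knowledge compilation. AAAI 2015.
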